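# Regret Minimization for Piecewise Linear Rewards: A Short Proof via Monotone Sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pricing an item and choosing a linear contract both require maximizing a known linear function times an unknown monotone step function. Bacchiocchi, Castiglioni, Marchesi, and Gatti proved that this can be done under bandit feedback with regret $O(\sqrt{nT}\log^2 T)$, where $n$ is the unknown number of steps and $T$ is the horizon. We give a short proof of their theorem, with the bound $O(\sqrt{nT}\log T)$. Our learner sweeps the action space at most $\log_2 T$ times, always in the same direction. A sweep cannot return to a step that it has left, and this alone accounts for the dependence on $n$. The proof needs no grid, search tree, or packing argument, and its only external tool is the Azuma–Hoeffding inequality.

## 1 Introduction

A seller who lowers a price sells more often but earns less per sale. A principal who offers an agent a larger share of a project obtains more effort but keeps less of the proceeds. In both cases, the expected reward is a *known* decreasing factor times an *unknown* nondecreasing one. With finitely many buyer valuations or agent actions, the unknown factor is a step function.

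### 1.1 Learning With Unknown Jumps

Bacchiocchi et al. [BCMG25] call the resulting learning problem *Bandit with Monotone Jumps* (BwMJ). A learner who knew where the $n$ steps begin would face an ordinary $n$-armed bandit, with regret of order $\sqrt{nT}$. The main result of [BCMG25], their Theorem 1.1, says that some algorithm attains $\widetilde O(\sqrt{nT})$ regret without knowing the locations, heights, or number of the steps. Their explicit bound is $O(\sqrt{nT}\log^2T)$.

### 1.2 Our Results and Techniques

We prove that theorem under the same assumptions, using a different algorithm and saving a logarithmic factor.

**Theorem 1.1.** *There is a deterministic algorithm that, given only the horizon $T\ge2$ and the known linear factor, has regret at most $58\sqrt{nT}\log_2T$ in every BwMJ instance with $n$ action intervals.*

The idea is easiest to see without noise. Write the reward of $\alpha\in[0,1]$ as $\ell(\alpha)m(\alpha)$, with $\ell$ known and $m$ nondecreasing, and suppose that we want to earn a target $v$. Start at $\alpha=1$. After observing $m(\alpha)$, move to the largest $a\le\alpha$ with $\ell(a)m(\alpha)\ge v$. No skipped action can earn $v$, and the new action either earns $v$ or lies on a new step. Such a *sweep* therefore misses the target at most $n$ times.

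This idea tolerates noise. Since a sweep only moves left, *every* average of its recent observations gives an upper confidence bound for all the actions still ahead, even when the average mixes several steps. The learner never has to decide whether it has crossed a jump. As the target, it uses the best reward certified so far plus a margin, which is halved after each sweep.

Table 1 compares this argument with the earlier ones.

| Paper | Feedback | Regret | How $n$ enters the proof |
|---|---|---|---|
| [BCMG25] | in $[0,1]$ | $O(\sqrt{nT}\log^2T)$ | counting nodes of recursion trees across epochs |
| [LNO+25] | binary | $\widetilde O(\sqrt{nT})$ | bounding a variance-aware zooming dimension |
| [BCLM26], in dimension one | binary | $O(\sqrt{nT}\log T)$ | confining the refinement of a partition to neighborhoods of the jumps |
| This paper | in $[0,1]$ | $O(\sqrt{nT}\log T)$ | a monotone sequence enters each interval at most once |

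*Table 1: Proofs of $\widetilde O(\sqrt{nT})$ regret.*

### 1.3 Related Works

**Searching for jumps.** Cesa-Bianchi et al. [CCP19] study pricing with finitely many valuations and obtain a bound with an additional instance-dependent term. They already use the demand at one price to bound the revenue at higher prices. The proof in [BCMG25] removes the additional term through a recursive search for jumps and a shrinking procedure, analyzed in six lemmas. From [BCMG25] we keep the epochs of halving precision and the comparison of optimistic values with an estimate of the optimum.

**Zooming.** Lykouris et al. [LNO+25] independently obtain $\widetilde O(\min\{\sqrt{nT},T^{2/3}\})$ regret for pricing by adding variance-aware confidence intervals to the zooming method of [KSU08]. The closest guarantee to ours is that of Bacchiocchi, Castiglioni, Lunghi, and Marchesi [BCLM26], who also treat higher dimensions. They maintain a bisection tree of bounded depth, with a splitting rule weighted by the estimated probability of trade. Both approaches must control the size of the set of near-optimal actions, and both must correct for nearly flat pieces, on which that set is large. Neither issue arises in our proof, which never uses the slope of the reward.

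**Sources of our ingredients.** Phases of monotone prices go back to Kleinberg and Leighton [KL03]. Playing the most informative extreme of a set of surviving actions is used for first-price auctions in [HZW20]. Optimizing over local averages is a standard way to build confidence bands for monotone functions [Düm03]. A target formed from the record value and a shrinking margin appears in subgradient level methods [GK99]. Our final summation is the usual one for upper confidence bound algorithms.

## 2 Bandits With Monotone Jumps

This section recalls the setting of [BCMG25].

### 2.1 Model

The action space $[0,1]$ is partitioned, from left to right, into intervals $\mathcal A_1,\dots,\mathcal A_n$, each containing its left endpoint. Interval $\mathcal A_i$ carries a distribution $\nu_i$ on $[0,1]$ with mean $\mu_i$, and $\mu_1<\dots<\mu_n$. There is also a strictly decreasing linear function $\ell:[0,1]\to[0,1]$. For $\alpha\in\mathcal A_i$, let
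$$m(\alpha):=\mu_i,\qquad u(\alpha):=\ell(\alpha)\,m(\alpha).$$
The function $m$ is nondecreasing. The expected reward $u$ attains its maximum $\mathrm{OPT}\in[0,1]$ at the left endpoint $\alpha^\star$ of some interval.

### 2.2 Policies and Regret

The learner knows only $\ell$ and $T$. In round $t=1,\dots,T$, it chooses $\alpha_t\in[0,1]$ as a function of its past observations. If $\alpha_t\in\mathcal A_i$, it observes a fresh sample $x_t\sim\nu_i$ and earns $\ell(\alpha_t)x_t$. Its regret is
$$R_T:=\mathbb E\Big[\sum_{t=1}^T\big(\mathrm{OPT}-u(\alpha_t)\big)\Big].$$

## 3 Monotone Jumps in Microeconomic Settings

We recall two reductions from [BCMG25, Section 3], both with $\ell(\alpha)=1-\alpha$. They are used only in Corollary 4.4.

**Linear contracts.** The action $\alpha$ is the agent's share, and $m(\alpha)$ is the project's expected reward under the agent's best response. An agent with $n$ actions gives at most $n$ intervals. If the agent is drawn from $d$ types, there are at most $nd$ intervals.

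**Posted prices.** The action $\alpha$ represents the price $1-\alpha$, and $m(\alpha)$ is the probability of a sale. A buyer with $n$ possible valuations gives at most $n+1$ intervals.

## 4 A Sweeping No-Regret Algorithm for the BwMJ Framework

Section 4.1 describes the algorithm. Section 4.2 bounds the number of sweeps, Section 4.3 bounds the loss of a sweep inside one interval, and Section 4.4 proves Theorem 1.1.

### 4.1 The `Sweep` Procedure

For $k\ge1$ and rounds $s\le t$, define
$$w_k:=\sqrt{\frac{2\ln T}{k}},\qquad \widehat\mu_{s,t}:=\frac{x_s+\dots+x_t}{t-s+1}.$$
Since $T\ge2$, we have $w_k\ge1/\sqrt k$.

Each epoch $j=1,2,\dots$ consists of one sweep with *margin* $\Delta_j:=2^{-j}$. The algorithm keeps a *baseline* $B_t$, which is a lower confidence bound on $\mathrm{OPT}$. After each round, it moves left just far enough that earning $B_t+\Delta_j$ is still plausible.

> **Algorithm 1: `Sweep`**
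>
> Set $\alpha_1\gets1$, $B_0\gets0$, $j\gets1$, and $t_0\gets1$ (the first round of the current epoch).
>
> For $t=1,\dots,T$:
>
> 1. Play $\alpha_t$ and observe $x_t$.
> 2. Set $B_t\gets\max\Big\{B_{t-1},\ \max_{t_0\le s\le t}\big(\ell(\alpha_s)\,\widehat\mu_{s,t}-w_{t-s+1}\big)\Big\}$.
> 3. Set $S_t\gets\big\{a\in[0,\alpha_t]:\ \ell(a)\,\widehat\mu_{s,t}+2w_{t-s+1}\ge B_t+\Delta_j\ \text{ for all } t_0\le s\le t\big\}$.
> 4. If $S_t\neq\varnothing$, set $\alpha_{t+1}\gets\max S_t$. Otherwise the epoch is *completed*: set $\alpha_{t+1}\gets1$, $j\gets j+1$, and $t_0\gets t+1$.

The set $S_t$ is compact, so Step 4 is well defined. The baseline never decreases, and within an epoch the actions never increase.

All the probability in the analysis concerns a single event.

**Definition 4.1 (Clean event).** Let $\mathcal E$ be the event that, for all $1\le s\le t\le T$,
$$\Big|\widehat\mu_{s,t}-\frac{m(\alpha_s)+\dots+m(\alpha_t)}{t-s+1}\Big|\le w_{t-s+1}.$$

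The Azuma–Hoeffding inequality [CL06, Lemma A.7] states that $[0,1]$-valued variables $Y_1,\dots,Y_k$ adapted to a filtration $(\mathcal F_r)$ satisfy, for every $\varepsilon>0$,
$$\mathbb P\Big(\Big|\sum_{r=1}^k\big(Y_r-\mathbb E[Y_r\mid\mathcal F_{r-1}]\big)\Big|>k\varepsilon\Big)\le2e^{-2k\varepsilon^2}.$$
Given the past, $x_r$ has mean $m(\alpha_r)$. Thus each of the at most $T^2$ pairs $(s,t)$ violates Definition 4.1 with probability at most $2T^{-4}$, and $\mathbb P(\mathcal E^{\mathsf c})\le1/T$.

Within an epoch, the means $m(\alpha_r)$ never increase. Hence, under $\mathcal E$, any rounds $s\le t$ of the same epoch satisfy
$$m(\alpha_t)-w_{t-s+1}\ \le\ \widehat\mu_{s,t}\ \le\ m(\alpha_s)+w_{t-s+1}.\tag{1}$$
Whenever we multiply (1) by a value of $\ell$, we use $0\le\ell\le1$ to keep the same error term.

### 4.2 The Number of Sweeps

A sweep can discard $\alpha^\star$ only if its target exceeds $\mathrm{OPT}$. It follows that there are few sweeps, and that each target is at least halfway from the baseline to $\mathrm{OPT}$. Formally:

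**Lemma 4.2.** *Under $\mathcal E$, there are at most $\log_2T$ epochs, and every round $t$ of epoch $j$ satisfies $\Delta_j\ge(\mathrm{OPT}-B_t)/2$.*

*Proof.* By (1), each term $\ell(\alpha_s)\widehat\mu_{s,t}-w_{t-s+1}$ in Step 2 is at most $u(\alpha_s)$. So $B_t\le\mathrm{OPT}$ for all $t$.

Suppose that epoch $j$ is completed, and let $t$ be its first round with $\alpha^\star\notin S_t$. Then $\alpha^\star\le\alpha_t$, because either $\alpha_t=1$, or $\alpha_t=\max S_{t-1}$ and $\alpha^\star\in S_{t-1}$. Hence $\alpha^\star$ violates the inequality in Step 3 for some $s$. By (1) and $m(\alpha_t)\ge m(\alpha^\star)$,
$$B_t+\Delta_j\ >\ \ell(\alpha^\star)\,\widehat\mu_{s,t}+2w_{t-s+1}\ \ge\ \mathrm{OPT}+w_T.\tag{2}$$

Since $B_t\le\mathrm{OPT}$, this gives $2^{-j}>w_T\ge T^{-1/2}$. The next epoch therefore has index $j+1\le2j<\log_2T$, which proves the first claim.

Since the baseline never decreases, (2) also gives $\mathrm{OPT}-B_{t'}<\Delta_j=2\Delta_{j+1}$ in every round $t'$ of epoch $j+1$. In epoch $1$, the second claim holds because $\mathrm{OPT}-B_{t'}\le1=2\Delta_1$. ∎

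### 4.3 The Regret of a Visit

A *visit* is a nonempty set of the form $\{t:\ t\text{ is in epoch }j\text{ and }\alpha_t\in\mathcal A_i\}$. Each epoch has at most $n$ visits. Since the actions in an epoch are monotone, **each visit consists of consecutive rounds**.

The learner does not know where visits begin, but Steps 2 and 3 try every starting round $s$. As a result, a visit costs about as much as one arm of an ordinary bandit. Formally:

**Lemma 4.3.** *Fix a visit, and let $g_k$ be the value of $\mathrm{OPT}-u(\alpha)$ at the action $\alpha$ played in its $k$-th round. Under $\mathcal E$, we have $g_k\le24\,w_k$.*

*Proof.* We use induction on $k$, starting from $g_1\le1\le w_1$.

Let the visit belong to epoch $j$ and interval $\mathcal A_i$. For $k\ge2$, let $t+1$ be its $k$-th round and $s$ its $\lceil k/2\rceil$-th round. The window $s,\dots,t$ has $\lfloor k/2\rfloor\ge k/3$ rounds, so $w:=w_{t-s+1}\le\sqrt3\,w_k$. The actions $\alpha_s,\dots,\alpha_{t+1}$ all lie in $\mathcal A_i$, so (1) gives $|\widehat\mu_{s,t}-\mu_i|\le w$. From $\alpha_{t+1}\in S_t$ and from Step 2, respectively, we obtain
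$$u(\alpha_{t+1})\ge B_t+\Delta_j-3w\qquad\text{and}\qquad B_t\ge u(\alpha_s)-2w.\tag{3}$$
Now apply, in order, the first inequality together with Lemma 4.2, the second inequality, and the induction hypothesis:
$$g_k\ \le\ \frac{\mathrm{OPT}-B_t}{2}+3w\ \le\ \frac{g_{\lceil k/2\rceil}}{2}+4w\ \le\ \big(12\sqrt2+4\sqrt3\big)\,w_k\ \le\ 24\,w_k.\qquad∎$$

### 4.4 Putting the Visits Together

*Proof of Theorem 1.1.* Assume $\mathcal E$, and let $N_1,\dots,N_M$ be the lengths of the visits. They sum to $T$, and $M\le n\log_2T$ by Lemma 4.2. Lemma 4.3, the bound $\sum_{k\le N}k^{-1/2}\le2\sqrt N$, and the Cauchy–Schwarz inequality give
$$\sum_{t=1}^T\big(\mathrm{OPT}-u(\alpha_t)\big)\ \le\ 48\sqrt{2\ln T}\sum_{v=1}^M\sqrt{N_v}\ \le\ 48\sqrt{2MT\ln T}\ \le\ 57\sqrt{nT}\log_2T.\tag{4}$$
The event $\mathcal E^{\mathsf c}$ adds at most $T\cdot\mathbb P(\mathcal E^{\mathsf c})\le1$ to the expectation. Hence $R_T\le58\sqrt{nT}\log_2T$. ∎

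Beyond the existence of $\alpha^\star$, the proof uses only that $\ell$ is continuous with values in $[0,1]$ and that $m$ is nondecreasing with at most $n$ values. The mirrored model, with decreasing means, follows by substituting $1-\alpha$ for $\alpha$.

The reductions of Section 3 now recover the applications in [BCMG25].

**Corollary 4.4.** *`Sweep` has regret $O(\sqrt{ndT}\log T)$ against the best linear contract when the agent has $n$ actions and $d\ge1$ types. It has regret $O(\sqrt{nT}\log T)$ against the best posted price when the buyer has $n$ possible valuations.*

## 5 On the Optimality of the `Sweep` Algorithm

For $3\le n\le T^{1/3}$, every policy has regret $\Omega(\sqrt{nT})$ on some instance with $n$ intervals [BCMG25, Section 5]. Theorem 1.1 is therefore tight in this range up to a factor $O(\log T)$.

We close with two refinements that Theorem 1.1 does not need. The first reduces this factor when $n$ is small. The second shows that, like the pricing algorithm of [LNO+25], `Sweep` attains $\widetilde O(T^{2/3})$ regret however large $n$ is.

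**Proposition 5.1.** *The regret of `Sweep` satisfies both*
$$R_T=O\big(\sqrt{nT\log(2n)\log T}\big)\qquad\text{and}\qquad R_T=O\big((T\log T)^{2/3}\big).$$

*Proof.* As before, it suffices to argue under $\mathcal E$.

*First bound.* Consider a visit of length $N$ in epoch $j$. If $N\ge2$, adding the two inequalities in (3) for $k=N$ gives
$$\Delta_j\le g_{\lceil N/2\rceil}+5w\le\big(24\sqrt2+5\sqrt3\big)w_N\le43\,w_N.$$
The bound $\Delta_j\le43\,w_N$ also holds for $N=1$.

Let $J$ be the number of epochs. If $j<J$, then epoch $J-1$ is completed, so $\Delta_{J-1}>w_T$ by (2). Thus $2^{J-1-j}w_T<43\,w_N$, that is,
$$\sqrt N<43\cdot2^{-(J-1-j)}\sqrt T.$$
Put $q:=\lceil\log_2n\rceil$. The epochs $j\le J-1-q$ contribute at most $86\,n2^{-q}\sqrt T\le86\sqrt T$ to $\sum_v\sqrt{N_v}$. At most $q+1$ epochs remain, and they contribute at most $\sqrt{n(q+1)T}$ by Cauchy–Schwarz. The first inequality in (4) gives the claim.

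*Second bound.* Fix an integer $K\ge1$ and partition $[0,1]$ into $K$ bands of length $1/K$. Group the actions according to the band that contains $m(\alpha)$. The groups are intervals, so in the analysis we may define visits using them instead of the $\mathcal A_i$.

Lemma 4.2 is unaffected. By (1), each inequality in (3) loses at most $1/K$. The recursion in Lemma 4.3 becomes
$$g_k\le\frac{g_{\lceil k/2\rceil}}{2}+4w+\frac{3}{2K},$$
and the same induction gives $g_k\le24\,w_k+3/K$. Summing as in (4) yields
$$R_T\le58\sqrt{KT}\log_2T+\frac{3T}{K}.$$
Taking $K=\lceil(T/\log_2^2T)^{1/3}\rceil$ proves the claim. ∎
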